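# Short proofs of the Geoghegan–Swenson semistability theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geoghegan and Swenson proved that a one-ended proper CAT(0) space is semistable at infinity as soon as its geodesic rays are properly homotopic. They also proved that a boundary of a non-semistable one-ended CAT(0) group has a weak cut point separating two open sets. We give short, elementary proofs of both theorems, working in the universal cover of a neighbourhood of the boundary. The proofs use no strong shape theory, no Hilbert cube manifolds and no almost geodesic completeness.

## 1. Introduction

Throughout, $X$ is a one-ended proper CAT(0) space, and $\bar X=X\cup\partial X$ has the cone topology. The space $X$ is *semistable* if any two proper rays in it are properly homotopic. An inverse sequence of groups $(G_t)$ is *semistable*, or *Mittag-Leffler*, if for each $r$ the image of $G_t\to G_r$ is the same for all large $t$. A *continuum* is a compact connected set.

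**Theorem A.** *The following are equivalent.*

1. *$X$ is semistable.*
2. *Any two geodesic rays in $X$ are properly homotopic.*
3. *The fundamental pro-group of $\partial X$ is semistable.*

**Theorem B.** *Suppose that a group acts cocompactly on $X$ by isometries and that $X$ is not semistable. Then there are a point $c\in\partial X$ and disjoint nonempty open sets $U,V\subset\partial X\setminus\{c\}$ such that every continuum in $\partial X$ meeting both $U$ and $V$ contains $c$. They can be chosen so that $U\cup V$ is the complement of the closed Tits ball of radius $\pi/2$ about $c$.*

### Previous proofs

These are the main results of Geoghegan and Swenson [GS]. In the arXiv numbering, Theorem A is their Theorem 3.1; see also [Ge2]. For geometric actions, Theorem B is their Theorem 5.5 and Addendum 5.6, together with the assertion in their abstract that the Tits ball separates.

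Their proof of (2)⇒(1) reduces it to a theorem of Geoghegan and Krasinkiewicz [GK] on empty strong shape components. A closely related result is the theorem of Krasinkiewicz and Minc [KM] that joinable continua are pointed 1-movable. The later treatment of joinability in [BDLM, Corollary 6.7] quotes [KM] for this implication. For (1)⇔(3), [GS] uses theorems of West and Chapman on Hilbert cube manifolds.

Their proof of Theorem B rests on Ontaneda's theorem [On] that $X$ is almost geodesically complete, which is proved using compactly supported cohomology. They push loops outwards by an iterated construction, and then assemble explicit homotopies from cones over continua.

I know of no later simplification of either proof. See [Mi] for a recent survey.

### What is new

The contribution is the proofs.

* For Theorem A, the shape-theoretic input is replaced by one elementary lemma about isometries of an ultrametric space, proved in full in §3.
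* For Theorem B, Ontaneda's theorem is replaced by one application of the Arzelà–Ascoli theorem. The homotopy constructions are replaced by the fact that a locally constant function on a connected set is constant. One argument gives the weak cut point, the open sets and the Tits ball together. The action need not be proper.

Several ideas are borrowed. Translating bad configurations back to a compact set and taking a limit is the strategy of [GS], and goes back to Bestvina and Mess [BM]. Reading (3) from open neighbourhoods is suggested in the last remark of [GS]. The lemma combines the familiar passage to a minimal closed set with an argument modelled on Reeb stability. I know [KM] and [GK] through later accounts, and claim no priority over them for individual ideas.

Sections 3 and 4 are independent of each other.

## 2. The common setting

We use textbook CAT(0) geometry [BH, II.2, II.8, II.9] and covering space theory. We also use the standard facts that $\partial X$ is connected and that $\bar X$ is a compact absolute retract, hence locally contractible (see [Gu]).

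Balls $B(x,R)$ are closed. For $z\in X$ and $\xi\in\partial X$, let $\gamma_{z,\xi}:[0,\infty]\to\bar X$ be the geodesic ray from $z$ to $\xi$, endpoint included. The point $\gamma_{z,\xi}(u)$ depends continuously on $(z,\xi,u)$. For finite $u$,
$$d(\gamma_{z,\xi}(u),\gamma_{z',\xi}(u))\le d(z,z').$$

Fix $p\in X$ and $\xi_0\in\partial X$. Let $h=d(p,\cdot)$, with $h=\infty$ on $\partial X$. For each integer $t\ge1$, let $N_t$ be the component of $\{h>t\}\subset\bar X$ that contains $\partial X$. These sets are open and path connected, and they form a neighbourhood basis of $\partial X$.

The fundamental pro-group of a compact subset of an absolute retract is represented by the fundamental groups of any basis of its neighbourhoods [MS, Chapter I, §4]. So (3) says that the sequence $\pi_1(N_t,\xi_0)$ is semistable.

The implication (1)⇒(2) is trivial. The implication (3)⇒(1) is the usual ladder argument [Ge1, §16.1], which we recall.

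**Proof of (3)⇒(1).** Put $\omega=\gamma_{p,\xi_0}$ and $X_t=N_t\cap X$. Both $X_t$ and $N_t$ deformation retract radially onto $N_t\cap B(p,t+1)$. So $X_t$ is path connected, and the sequence $\pi_1(X_t)$, with base points along $\omega$, is semistable. Pass to a subsequence $X_0\supset X_1\supset\cdots$ in which $\pi_1(X_n)$ and $\pi_1(X_{n+1})$ have the same image in $\pi_1(X_{n-1})$.

Given a proper ray $\alpha$, choose $u_n\uparrow\infty$ so that $\alpha$ and $\omega$ map $[u_n,\infty)$ into $X_n$. Inductively choose paths $\sigma_n$ in $X_n$ from $\omega(u_n)$ to $\alpha(u_n)$. The paths $\sigma_n,\sigma_{n+1}$ and the two ray segments between them form a loop in $X_n$. By prefixing $\sigma_{n+1}$ with a suitable loop in $X_{n+1}$, we make this loop null-homotopic in $X_{n-1}$. These null-homotopies form a proper homotopy between tails of $\omega$ and $\alpha$. It extends over the initial segments because $X$ is contractible. ∎

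### The cover

Fix an integer $r\ge1$. Let $q:\tilde N\to N_r$ be the universal cover, with deck group $\Gamma$, and put $Y=q^{-1}(\partial X)$. For integers $t\ge r$ and points $y,y'\in Y$, write
$$y\sim_t y'\iff y\text{ and }y'\text{ lie in the same component of }q^{-1}(N_t).$$
Equivalently, $y$ and $y'$ are joined by a path on which $h\circ q>t$. These equivalence relations are $\Gamma$-invariant, have open classes, and become finer as $t$ grows.

Choose $y_0$ over $\xi_0$. By path lifting, the image of $\pi_1(N_t,\xi_0)$ in $\pi_1(N_r,\xi_0)=\Gamma$ is $\{g: gy_0\sim_t y_0\}$. This gives the criterion used in both proofs.

> $(*)$ If for every $r$ the relations $\sim_t$ and $\sim_{t+1}$ agree for all large $t$, then (3) holds, and so $X$ is semistable.

## 3. Proof of Theorem A

### A lemma on ultrametric spaces

Let $(M,\delta)$ be an ultrametric space, and let $S=S^{-1}$ be a finite set of bijective isometries of $M$. Make $M$ into a locally finite graph by joining $v$ to $sv$ for each $s\in S$. The *$S$-components* of a subset $A\subset M$ are the components of the graph induced on $A$.

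Say that $A$ *splits* if it has a nonempty, proper, relatively clopen subset $W$ that is a union of $S$-components of $A$. The last condition means that $SW\cap A\subset W$.

**Lemma.** *Every countably infinite compact set $E\subset M$ splits.*

**Proof.** Call a set *large* if it is nonempty and compact and all its $S$-components are infinite. Write $A'$ for the set of accumulation points of $A$.

*Claim. If $A$ is compact and infinite and does not split, then $A'$ is large.*

The set $A'$ is nonempty and compact. Suppose it has a finite $S$-component $F$. Then no point of the finite set $SF\setminus F$ lies in $A'$. So for all sufficiently small $\varepsilon>0$:

* no point of $A$ is at distance exactly $\varepsilon$ from a point of $SF\setminus F$;
* no two points of $F$ are at distance exactly $\varepsilon$.

Since $F\subset A'$, we can choose such an $\varepsilon$ for which
$$W=\{v\in A:\ \delta(v,f)=\varepsilon\text{ for some }f\in F\}$$
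is nonempty. This set misses $F$. It is clopen in $A$, because spheres of positive radius in an ultrametric space are clopen. Let $v\in W$, with $\delta(v,f)=\varepsilon$, and suppose $sv\in A$ for some $s\in S$. Then $\delta(sv,sf)=\varepsilon$, so $sf\in F$, and hence $sv\in W$. Thus $A$ splits. This contradiction proves the claim.

Next, the intersection of a chain of large sets is large. It is certainly nonempty and compact; let $v$ be one of its points. For each $n$, the graph ball of radius $n$ about $v$ is finite, so within that ball the intersection agrees with some member of the chain. Hence the $S$-component of $v$ in the intersection has more than $n$ points.

Now suppose that $E$ does not split. Then $E'$ is large, and by Zorn's lemma it contains a minimal large set $A$. By minimality, $A$ does not split. So $A'$ is large, and minimality gives $A'=A$. But a nonempty compact metric space without isolated points is uncountable, whereas $A\subset E$. ∎

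### Proof of (2)⇒(3)

Fix $r$ and use the cover of §2. The formula
$$\delta(y,y')=\inf\{1/t:\ y\sim_t y'\}$$
defines a $\Gamma$-invariant pseudo-ultrametric on $Y$. Let $M$ be the ultrametric space obtained by identifying points at distance $0$. The natural map $e:Y\to M$ is continuous and equivariant, and $e(y)=e(y')$ exactly when $y\sim_t y'$ for all $t$.

**Step 1: $M$ is countable.** Given $y,y'\in Y$, take a proper homotopy between the geodesic rays from $p$ to $q(y)$ and to $q(y')$. Its restriction to some strip $[u,\infty)\times[0,1]$ lies in $N_r$. Lift this restriction so that the first side tends to $y$. The other side then tends to $gy'$ for some $g\in\Gamma$. By properness, $y\sim_t gy'$ for every $t$. Thus $\Gamma$ acts transitively on $M$.

The group $\Gamma\cong\pi_1(N_r\cap X)$ is countable, since every loop in the open set $N_r\cap X$ is homotopic there to a geodesic polygon with vertices in a fixed countable dense set. So $M$ is countable.

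**Step 2: $e$ is locally constant.** Since $\partial X$ is compact, there is a compact set $D\subset Y$ whose interior in $Y$ maps onto $\partial X$. The set $S=\{g\in\Gamma: gD\cap D\ne\emptyset\}$ is finite and symmetric. Put $E=e(D)$.

If a subset $W$ split $E$, then
$$q\big(D\cap e^{-1}(W)\big)\quad\text{and}\quad q\big(D\setminus e^{-1}(W)\big)$$
would be nonempty compact sets covering $\partial X$. They would also be disjoint: if $y,gy\in D$ and $e(y)\in W$, then $g\in S$, so $e(gy)\in SW\cap E\subset W$. This is impossible because $\partial X$ is connected.

By the Lemma, $E$ is finite. So $e$ is locally constant on the interior of $D$, and hence on $Y$ by equivariance.

**Step 3: the relations $\sim_t$ stabilize.** Give $\tilde N$ a compatible $\Gamma$-invariant metric $\tilde d$. For example, let $\tilde d(x,x')$ be the infimum of the diameters, in a fixed metric on $\bar X$, of the projections of paths from $x$ to $x'$. For $m\in M$, put $Y_m=e^{-1}(m)$ and
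$$O_m=\{x\in\tilde N:\ \tilde d(x,Y_m)<\tilde d(x,Y\setminus Y_m)\},$$
where the distance to the empty set is $\infty$. These sets are open and pairwise disjoint, and $Y_m\subset O_m$ by Step 2.

Their union is $\Gamma$-invariant, so it is the full preimage of a neighbourhood of $\partial X$. It therefore contains $q^{-1}(N_s)$ for some $s\ge r$. Each component of $q^{-1}(N_s)$ lies in a single $O_m$. Hence $y\sim_s y'$ implies $e(y)=e(y')$, that is, $y\sim_t y'$ for all $t$. Now $(*)$ gives (3). ∎

**Remark.** Step 1 needs only that the geodesic rays fall into countably many proper homotopy classes, since $M$ is then a countable union of orbits. So this weaker hypothesis also implies semistability, as is known from [GK].

## 4. Proof of Theorem B

By $(*)$, we can fix $r$ so that $\sim_t$ and $\sim_{t+1}$ differ for infinitely many $t$.

Suppose that $\tilde z\in\tilde N$ lies over $z\in X$ and that $\gamma_{z,\xi}$ misses $B(p,r)$. Then this ray lies in $N_r$. Write $\tilde z\cdot\xi\in Y$ for the endpoint of its lift starting at $\tilde z$. The map $(\tilde z,\xi)\mapsto\tilde z\cdot\xi$ has open domain, and it is continuous by homotopy lifting.

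Call a geodesic ray $\gamma$ *steep* if
$$h(\gamma(2))>h(\gamma(0))+1.$$
This is an open condition. By convexity, $h\ge h(\gamma(0))-2$ everywhere on a steep ray.

### Step 1: steep rays exist

There is $\lambda\ge2$ such that, for every geodesic segment $\sigma:[0,\lambda]\to X$, some geodesic ray $\gamma$ from $\sigma(0)$ satisfies $d(\gamma(2),\sigma(2))<1$.

Otherwise, take counterexamples $\sigma_n$ of length $n$. By cocompactness, we may translate them to start in a fixed compact set. By Arzelà–Ascoli, a subsequence converges to a geodesic ray, with endpoint $\xi$ say. For large $n$ in this subsequence, the ray from $\sigma_n(0)$ to $\xi$ has the required property, a contradiction.

In particular, suppose that $x\in\bar X$ and $h(x)>t>\lambda$. Then a steep ray starts at the point of $[p,x]$ where $h=t-\lambda$.

### Step 2: two steep rays from one point with different colours

Take $t>r+\lambda+2$ and points $y\sim_t y'$ with $y\not\sim_{t+1}y'$. Call the $\sim_{t+1}$-classes *colours*. Join $y$ to $y'$ by a path in $q^{-1}(N_t)$. By lifting the radial homotopy towards $p$, push this path to a path $P$ lying over the sphere $\{h=t-\lambda\}$.

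Give each point $\tilde z\in P$ the colour of $\tilde z\cdot\xi$ for every $\xi$ such that $\gamma_{q(\tilde z),\xi}$ is steep. Then:

* every point of $P$ receives a colour, by Step 1;
* the points receiving a given colour form an open subset of $P$, as one sees by keeping $\xi$ fixed;
* the two ends of $P$ receive the colours of $y$ and $y'$, because radial rays are steep.

Since $P$ is connected, some point $\tilde z\in P$ receives two different colours.

### Step 3: passing to the limit

Apply Step 2 along a sequence $t_n\to\infty$, obtaining points $\tilde z_n$ over $z_n$ with $h(z_n)=t_n-\lambda$. By cocompactness, after passing to a subsequence there are isometries $g_n$ such that
$$o_n:=g_nz_n\to o\in X,\qquad p_n:=g_np\to c\in\partial X.$$
The convex functions
$$\beta_n=d(p_n,\cdot)-d(p_n,o_n)=h\circ g_n^{-1}-(t_n-\lambda)$$
converge uniformly on compact sets to the Busemann function $\beta$ of $c$ with $\beta(o)=0$ [BH, II.8].

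Whenever $\gamma_{o_n,\xi}$ misses $B(p_n,r)$, define
$$\varphi_n(\xi)=\text{the }\sim_{t_n+1}\text{-class of }\tilde z_n\cdot g_n^{-1}\xi .$$
Each $\varphi_n$ is locally constant on its domain. Let $a_n,b_n$ be the $g_n$-images of the endpoints of the two steep rays found in Step 2, so that $\varphi_n(a_n)\ne\varphi_n(b_n)$. We may assume that $a_n\to a$ and $b_n\to b$. Put
$$\Omega=\{\xi\in\partial X:\ \beta(\gamma_{o,\xi}(u))>0\text{ for some finite }u\}.$$
This set is open and does not contain $c$. It contains $a$ and $b$, since in the limit steepness gives $\beta(\gamma_{o,a}(2))\ge1$ and $\beta(\gamma_{o,b}(2))\ge1$.

**(a)** *If $Z\subset\partial X\setminus\{c\}$ is a continuum, then $\varphi_n$ is defined and constant on $Z$ for all large $n$.*

Suppose that for infinitely many $n$ there is a point $\gamma_{o_n,\xi_n}(u_n)\in B(p_n,r)$ with $\xi_n\in Z$. Then $u_n\to\infty$, and we may assume $\xi_n\to\xi\in Z$. These points converge both to $\xi$ and to $c$, which is impossible. So $\varphi_n$ is defined on $Z$ for all large $n$. It is constant there because $Z$ is connected.

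**(b)** *Each $\xi\in\Omega$ has a neighbourhood $O$ on which $\varphi_n$ is defined and constant for all large $n$.*

By convexity, $\beta\to+\infty$ along $\gamma_{o,\xi}$. Choose $u$ so that $\beta>\lambda+1$ on the ball $B=B(\gamma_{o,\xi}(u),1)$. Put
$$O=\{\eta\in\partial X:\ d(\gamma_{o,\eta}(u),\gamma_{o,\xi}(u))<\tfrac12\},\qquad C=B(o,u+1)\supset B.$$
For all large $n$, we have $d(o_n,o)<\frac12$, the function $\beta_n$ exceeds $\lambda+1$ on $B$, and $C$ misses $B(p_n,r)$.

For such $n$ and any $\eta\in O$, the ray $\gamma_{o_n,\eta}$ stays in $C$ until time $u$, when it is in $B$. From then on it stays in $\{\beta_n>\lambda+1\}$, because $\beta_n$ is convex and $\beta_n(o_n)=0$. So $g_n^{-1}$ carries $B$ and all these tails into $\{h>t_n+1\}$. In particular, $\varphi_n$ is defined on $O$.

The convex ball $g_n^{-1}C$ lies in $N_r$ and lifts homeomorphically through $\tilde z_n$. The lifted tails all start in the resulting copy of $g_n^{-1}B$. Their endpoints are therefore joined by paths on which $h\circ q>t_n+1$. This proves (b).

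### Step 4: conclusion

For $\xi,\eta\in\Omega$, write $\xi\approx\eta$ if $\varphi_n(\xi)=\varphi_n(\eta)$ for all large $n$. By (b), this is an equivalence relation with open classes. Also by (b), for all large $n$,
$$\varphi_n(a)=\varphi_n(a_n)\ne\varphi_n(b_n)=\varphi_n(b).$$
Let $U$ be the class of $a$, and let $V=\Omega\setminus U$. These are disjoint open sets containing $a$ and $b$ respectively. By (a), a continuum that misses $c$ cannot meet both.

It remains to identify $\Omega=U\cup V$. Let $\theta(u,v)$ be the comparison angle at $o$ between $\gamma_{o,\xi}(u)$ and $\gamma_{o,c}(v)$. It is nondecreasing in both variables, and its supremum is the angle $\angle(c,\xi)$ [BH, II.9.8]. The law of cosines gives
$$\beta(\gamma_{o,\xi}(u))=-u\cos\Big(\lim_{v\to\infty}\theta(u,v)\Big).$$
Hence $\xi\in\Omega$ if and only if $\angle(c,\xi)>\pi/2$. The angle is the minimum of $\pi$ and the Tits distance, so $\Omega$ is the complement of the closed Tits ball of radius $\pi/2$ about $c$. ∎
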